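\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage[small]{caption}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\avg}{\textup{\textsc{Avg}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\renewcommand{\epsilon}{\varepsilon}

\title{\bf Evening the Score: A Short Proof of\\ Two Characterizations of the Average Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

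\begin{document}

\maketitle

\begin{abstract}
We consider rules that merge several proposed divisions of a public resource into a single division.
Elkind, Greger, Lederer, Suksompong, and Teh characterized the average rule in two ways: as the only anonymous, score-unanimous, and independent rule for three or more candidates, and as the only anonymous, score-unanimous, and continuous coordinate-wise rule for four or more.
We give a short, self-contained proof of both results.
A comparison of two instances shows that the aggregated score of a candidate does not change when part of its support passes from one agent to another.
The agents' scores can therefore be evened out, after which unanimity determines the outcome.
\end{abstract}

\section{Introduction}

Ann and Ben run a sports club and have to split its budget among coaching, equipment, and travel.
Ann proposes the percentages $(50,0,50)$ and Ben proposes $(10,20,70)$.
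They have agreed on three principles: it should not matter who made which proposal, the amount spent on an item should be determined by the figures proposed for that item, and a figure proposed by both of them should be adopted.
How much goes to coaching?

To find out, suppose that Ann had proposed $(30,20,50)$ and Ben $(30,0,70)$.
The figures for travel are the same as before, and those for equipment have merely changed hands.
Both items thus receive what they received before, and since the budget is fixed, so does coaching.
But now Ann and Ben agree on coaching, so the answer is $30\%$, the average of their original figures.

The club faces a problem of \emph{portioning with cardinal preferences}, also known as budget aggregation \citep{FPPV21}, and its three principles are called anonymity, independence, and score-unanimity.
In their axiomatic study of this model, \citet[Thm.~7.1]{EGLST} proved that these axioms single out the average rule as soon as there are three candidates.
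They also proved a second characterization, for \emph{coordinate-wise} rules, which evaluate each candidate separately and then rescale the results.
The purpose of this paper is to show that the reasoning in the previous paragraph is nearly all that either result requires.

\subsection{Overview of Contributions}

We prove both characterizations under their original hypotheses (Theorem~\ref{thm:main}), without relying on any earlier result.
Table~\ref{tab:comparison} compares our proof with the two approaches that we know of.

For the first characterization, Elkind et al.\ begin by showing that a candidate with a single supporter receives a share that depends neither on the candidate nor on the supporter.
They compute this share by one induction and pass to arbitrary scores by another.
For the second, they determine the coordinate-aggregation functions on unanimous inputs by a case analysis, construct an auxiliary rule on three candidates, check that the first characterization applies to it, and translate the conclusion back.

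Our proof does not build up a formula for the rule.
It establishes a single invariance: the aggregated score of a candidate is unaffected by a transfer of score between two agents.
A second candidate, whose scores are only permuted, absorbs the transfer, and all other candidates are left alone.
For coordinate-wise rules, the same comparison works with one extra column.

\begin{table}[t]
\centering
\small
\begin{tabular}{|l||c|c|c|}
\hline
Step & Elkind et al. & Functional equations & This paper\\
\hline
Show that all candidates are treated alike & yes & yes & no\\
Show that shares are additive in the scores & yes & yes & no\\
Solve Cauchy's equation & no & yes & no\\
Even out a vector by transfers & no & no & yes\\
\hline
Evaluate the functions $f_j$ on unanimous inputs & yes & -- & no\\
Construct and analyze an auxiliary rule & yes & -- & no\\
Fix the normalization with a fourth candidate & yes & -- & yes\\
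Treat scores equal to $1$ by continuity & yes & -- & yes\\
\hline
\end{tabular}
\caption{Steps taken by the three proofs. The lower half lists additional steps for the second characterization, which the classical theorem described in Section~\ref{sec:related} does not cover.}
\label{tab:comparison}
\end{table}

Several ingredients are borrowed.
Moving score between two candidates while the others stay fixed is the basic device of both earlier approaches.
The use of a fourth candidate with a unanimous positive score to control the normalization is due to Elkind et al., as is the final appeal to continuity.
They also compare an instance with the unanimous instance that has the same average, in a remark that assumes a convexity axiom.
Evening out a vector by transfers is a standard technique in the study of inequalities \citep{Dalton20,HLP34}.
What we have not seen elsewhere is the observation that anonymity yields invariance under transfers directly, so that the other steps can be dropped.

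\subsection{Further Related Work}\label{sec:related}

The first characterization also follows from a classical theorem of Acz\'el and Wagner \citep[see][]{AW80,Wagner82,ANW84}: with at least three candidates, an independent rule that gives nothing to candidates scored $0$ by everyone is a weighted average of the proposals.
\citet{McConway81} obtained a closely related result for probabilistic opinion pooling.
The classical argument shows that all candidates share one aggregation function, derives Cauchy's functional equation for it, and uses boundedness to exclude the nonlinear solutions.
Anonymity then makes the weights equal.
If anonymity and score-unanimity are assumed from the start, one can avoid solving the equation by the familiar trick of summing over cyclic shifts of the agents, but the first two steps remain.
The classical theorem is more general than the first characterization, and we do not reprove it.

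This line of work has since been extended to general agendas of events \citep{DL17} and to fuzzy classifications \citep{Fioravanti24,Meng25}.
Transfers are also central to the study of non-manipulable division rules \citep{JMS07}.
There, however, invariance is an axiom and concerns transfers among the recipients of the resource, whereas we derive it for transfers among the agents who assign the scores.

\section{Preliminaries}

We recall the definitions of \citet{EGLST} and add some notation for the columns of an instance.

\subsection{Model}

Write $[t]=\{1,\dots,t\}$.
Throughout, the set $N=[n]$ of agents, where $n\ge2$, and the candidates $c_1,\dots,c_m$ are fixed.
Let $\Delta^m$ consist of the nonnegative vectors in $\mathbb{R}^m$ whose entries sum to~$1$.
An \emph{instance} $\I$ is an $n\times m$ matrix whose $i$-th row $(s_{i,1},\dots,s_{i,m})\in\Delta^m$ lists the \emph{scores} proposed by agent~$i$.
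We denote its $j$-th column by $\I_j$.
Let $\zero$, $\one$, and $\be_a$ be the zero vector, the all-ones vector, and the $a$-th unit vector of $\mathbb{R}^n$.
Thus, $m$ vectors are the columns of an instance exactly when they are nonnegative and sum to~$\one$.
The mean of $\bu\in\mathbb{R}^n$ is written $\bar u=\frac1n\sum_{i\in N}u_i$.

\begin{definition}[Transfer]
Vectors $\bu,\bv\in\mathbb{R}^n$ \emph{differ by a transfer} if $\bu+\delta\be_a=\bv+\delta\be_b$ for some $\delta>0$ and distinct $a,b\in N$.
\end{definition}

\begin{proposition}\label{prop:transfer}
Let $D$ be either $[0,1]^n$ or $[0,1)^n$.
\begin{itemize}[topsep=4pt,itemsep=0pt]
\item[(a)] If $\bu,\bv\in D$ differ by a transfer, then $\bw=\bu+\delta\be_a=\bv+\delta\be_b$ belongs to $D$.
\item[(b)] Every $\bu\in D$ can be turned into $\bar u\one$ by finitely many transfers without leaving $D$.
\end{itemize}
\end{proposition}

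\begin{proof}
Part~(a) holds because $w_a=v_a$ and $w_i=u_i$ for $i\ne a$.
As for~(b), if $\bu\neq\bar u\one$, choose $a,b$ with $u_a<\bar u<u_b$, and move score from $b$ to $a$ until one of the two entries reaches $\bar u$.
The new vector lies in $D$, has the same mean, and has more entries equal to $\bar u$.
Repeat until all entries equal $\bar u$.
\end{proof}

\subsection{Aggregation Rules}

An \emph{aggregation rule} $F$ assigns an outcome $F(\I)\in\Delta^m$ to each instance $\I$, and $F(\I)_j$ is the \emph{share} of~$c_j$.
The \emph{average rule} is given by $\avg(\I)_j=\frac1n\sum_{i\in N}s_{i,j}$.

\begin{definition}[Coordinate-wise rule]
A rule $F$ is \emph{coordinate-wise} if it arises from functions $f_1,\dots,f_m\colon\mathbb{R}_{\ge0}^n\to\mathbb{R}_{\ge0}$ as follows.
Put $Z(\I)=\sum_{j\in[m]}f_j(\I_j)$.
Then $F(\I)_j=f_j(\I_j)/Z(\I)$ if $Z(\I)>0$, and $F(\I)_j=1/m$ if $Z(\I)=0$.
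\end{definition}

Whether or not $Z(\I)$ vanishes, the numbers $f_1(\I_1),\dots,f_m(\I_m)$ determine $F(\I)$, and
\begin{equation}\label{eq:Z}
f_j(\I_j)=Z(\I)\cdot F(\I)_j\qquad\text{for all } j\in[m].
\end{equation}

\subsection{Axioms}

Four axioms appear in the characterizations.

\begin{definition}
An aggregation rule $F$ is
\begin{itemize}[topsep=4pt,itemsep=0pt]
\item \emph{anonymous} if permuting the rows of an instance never changes the outcome;
\item \emph{score-unanimous} if $\I_j=\gamma\one$ implies $F(\I)_j=\gamma$, for all $\I$, $j$, and $\gamma$;
\item \emph{independent} if $\I_j=\I'_j$ implies $F(\I)_j=F(\I')_j$, for all $\I$, $\I'$, and $j$;
\item \emph{continuous} if $F(\I)$ depends continuously on the entries of $\I$.
\end{itemize}
\end{definition}

\section{Characterizations of the Average Rule}

We can now state and prove the theorem of \citet[Thm.~7.1]{EGLST}.

\begin{theorem}\label{thm:main}
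Let $n\ge2$, and let $F$ be an aggregation rule.
\begin{enumerate}[label=(\arabic*),topsep=4pt,itemsep=0pt]
\item For $m\ge3$, the rule $F$ is anonymous, score-unanimous, and independent if and only if $F=\avg$.
\item For $m\ge4$, the rule $F$ is coordinate-wise, anonymous, score-unanimous, and continuous if and only if $F=\avg$.
\end{enumerate}
\end{theorem}

\begin{proof}
The formula for \avg{} shows that it satisfies all four axioms and is coordinate-wise, with $f_j(\bu)=\bar u$.
We turn to the converse directions.
\medskip

\noindent\textbf{Claim 1}:
By independence, we can write $F(\I)_j=f_j(\I_j)$ for functions $f_j$ on $[0,1]^n$.
Let $\bu,\bv\in[0,1]^n$ differ by a transfer, with $\bw=\bu+\delta\be_a=\bv+\delta\be_b$.
By Proposition~\ref{prop:transfer}(a), the following lists of columns define instances $\A$ and $\B$.
\begin{center}
\begin{tabular}{c|cccc}
 & $c_1$ & $c_2$ & $c_3$ & $c_j$ for $j>3$\\
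\hline\hline
$\A$ & $\bu$ & $\delta\be_a$ & $\one-\bw$ & $\zero$\\
$\B$ & $\bv$ & $\delta\be_b$ & $\one-\bw$ & $\zero$
\end{tabular}
\end{center}
Exchanging agents $a$ and $b$ in $\A$ turns the second column into $\delta\be_b$, so anonymity gives $f_2(\delta\be_a)=f_2(\delta\be_b)$.
Hence every candidate other than $c_1$ has the same share in $\A$ as in $\B$.
As shares sum to~$1$, we get $f_1(\bu)=f_1(\bv)$.

Any candidate can play the role of $c_1$, so every $f_j$ is invariant under transfers.
Proposition~\ref{prop:transfer}(b) and score-unanimity now give $f_j(\bu)=f_j(\bar u\one)=\bar u$ for all $\bu\in[0,1]^n$, that is, $F=\avg$.
\medskip

\noindent\textbf{Claim 2}:
Let $f_1,\dots,f_m$ be functions from which $F$ arises.
Let $\bu,\bv\in[0,1)^n$ differ by a transfer, with $\bw=\bu+\delta\be_a=\bv+\delta\be_b$.
By Proposition~\ref{prop:transfer}(a), we can choose $\epsilon$ with $0<\epsilon\le1-\max_{i\in N}w_i$ and form the following instances.
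\begin{center}
\begin{tabular}{c|ccccc}
 & $c_1$ & $c_2$ & $c_3$ & $c_4$ & $c_j$ for $j>4$\\
\hline\hline
$\A$ & $\bu$ & $\delta\be_a$ & $(1-\epsilon)\one-\bw$ & $\epsilon\one$ & $\zero$\\
$\B$ & $\bv$ & $\delta\be_b$ & $(1-\epsilon)\one-\bw$ & $\epsilon\one$ & $\zero$
\end{tabular}
\end{center}
Let $\A'$ be $\A$ with agents $a$ and $b$ exchanged.
Score-unanimity gives $c_4$ the share $\epsilon$ in all three instances, so \eqref{eq:Z} yields
\[
Z(\A)=Z(\A')=Z(\B)=f_4(\epsilon\one)/\epsilon.
\]
By \eqref{eq:Z} and anonymity, it follows that
\[
f_2(\delta\be_a)=Z(\A)\cdot F(\A)_2=Z(\A')\cdot F(\A')_2=f_2(\delta\be_b).
\]
The equal sums $Z(\A)$ and $Z(\B)$ thus agree in every term after the first, whence $f_1(\bu)=f_1(\bv)$.
Again, any candidate can play the role of $c_1$, and Proposition~\ref{prop:transfer}(b) gives
\begin{equation}\label{eq:even}
f_j(\bu)=f_j(\bar u\one)\qquad\text{for all } j\in[m] \text{ and } \bu\in[0,1)^n.
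\end{equation}

Now let $\I$ be an instance with all scores below $1$, and let $\I^*$ be the instance in which everyone proposes $\avg(\I)$.
By \eqref{eq:even}, we have $f_j(\I_j)=f_j(\I^*_j)$ for all $j$.
Therefore $F(\I)=F(\I^*)$, which equals $\avg(\I)$ by score-unanimity.
Instances with all scores below $1$ are dense (mix each row with the uniform distribution), so continuity gives $F=\avg$.
\end{proof}

\begin{remark}
The proof of Claim~1 uses that shares sum to $1$, but not that they are nonnegative or bounded.
The claim therefore remains true if shares may be arbitrary real numbers.
This is not so for the classical theorem of Section~\ref{sec:related}.
If $\alpha\colon\mathbb{R}\to\mathbb{R}$ is additive but not linear, the shares $F(\I)_j=s_{1,j}+\alpha(s_{1,j}-s_{2,j})$ sum to $1$ and satisfy independence and score-unanimity, yet they are not weighted averages.
\end{remark}

\begin{remark}
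The proof of Claim~2 invokes score-unanimity only for the instance $\I^*$ and for the column $\epsilon\one$, where $\epsilon$ may be as small as we like.
The axiom can thus be replaced by two of its special cases: the rule adopts a proposal made by all agents, and it respects unanimous scores $\gamma$ from one fixed sequence of positive numbers tending to~$0$.
\end{remark}

\section{Conclusion}

We have derived both characterizations of the average rule from invariance under transfers between agents.
The proof also accounts for the bounds $m\ge3$ and $m\ge4$, which \citet{EGLST} showed to be tight.
One candidate undergoes the transfer, a second absorbs it, and a third holds the remaining score; if the rule rescales its output, a fourth keeps the scale fixed.
With only three candidates, Elkind et al.\ observed that the rescaled median also meets the conditions of the second characterization.
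It would be interesting to describe all rules that do.

\end{document}
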